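\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\Hmin}{H_{\min}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\wn}[1]{\Big\|#1\Big\|_{\dot W^{-1,1}}}

\begin{document}

\title[Stable configurations with many vortices: a short proof]{A short construction of local minimizers with many vortices for the $2$d Ginzburg-Landau functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras and Jerrard proved that the two-dimensional Ginzburg-Landau functional has local minimizers with a prescribed number $N$ of vortices, in a regime where $N$ and the applied field may grow like powers of $1/\ep$. Their argument rests on an obstacle problem and on the refined Jacobian estimates of Jerrard and Spirn. We give a short, self-contained proof of their theorem, with the same admissible class and in the whole range of parameters. One barrier and the divergence theorem keep the vortices away from the boundary. A differential inequality gives the sharp lower bound in each vortex core. An average over random grids, computed with Plancherel's theorem, localizes the vorticity.
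\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is a smooth, bounded, simply connected domain. The Ginzburg-Landau energy of $(u,A)\in H^1(\Omega;\C)\times H^1(\Omega;\R^2)$ in an applied field of strength $h=h_{ex}$ is
\[
GL_\ep(u,A):=\frac12\int_\Omega|\nabla_Au|^2+(\curl A-h)^2+\frac{(1-|u|^2)^2}{2\ep^2},\qquad\nabla_A:=\nabla-iA .
\]
For small $\ep$, the vortices of its global minimizers are well understood, thanks to a theory that begins with \cite{BBH,BR} and is developed in \cite{SSbook,SS}. Superconductors display hysteresis, however, and one expects a stable state with $N$ vortices for essentially every $N$ below $h|\Omega|/2\pi$, whether or not this number is energetically optimal.

Such states were constructed for bounded $N$ in \cite{Ser}, for slowly diverging $N$ in \cite{SSbook}, and for $N$ of order $|\log\ep|$ in \cite{CS}. Contreras and Jerrard \cite{CJ} were the first to reach powers of $1/\ep$. They minimize $GL_\ep$ among pairs whose vorticity is close to a near-minimizer of a renormalized energy, and they show that this constraint is inactive. Their proof has two substantial parts. One is the study of the renormalized energy, which is first modified near $\partial\Omega$ and then analyzed through a family of obstacle problems and a screening argument. The other consists of sharp energy bounds and a localization theorem for many vortices, obtained by reduction to Theorems 2 and 3 and Lemma 14 of Jerrard and Spirn \cite{JS2}. Those results in turn build on \cite{JS1}.

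The purpose of this paper is to prove the theorem of \cite{CJ} without either part. We work in the range
\begin{gather}
0<\ep<\ep_0,\qquad K_1\le h\le\ep^{-1/4},\label{range1}\\
1\le N\le\min\Big\{\frac h{2\pi}\big(|\Omega|-h^{-1/4}\big),\ \ep^{-1/10}h^{-1/5}\Big\}.\label{range2}
\end{gather}
This contains the range of \cite{CJ}, where $\ep^{-1/4}$ and $\ep^{-1/10}$ carry small prefactors. We keep the overall scheme of \cite{CJ}. The simplifications are the following.

\begin{itemize}
\item[1.] We estimate directly the potential felt by one vortex. Its flux through $\partial\Omega$ is known, and a barrier bounds that flux in terms of the depth of the potential. So the potential is deep, and it can be deep only away from $\partial\Omega$. No equilibrium measure is needed.
\item[2.] We never evaluate the energy of a vortex core. We define it as an infimum, in the spirit of \cite{BBH}, at one fixed scale. The same number then appears in the upper and lower bounds, and its rate of convergence as $\ep\to0$ is irrelevant. The lower bound follows from a differential inequality of hole-filling type.
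\item[3.] The constraint already localizes the vorticity, and we only have to improve on it. For this it is enough to find a fine grid on which the squared degrees near each vortex add up to less than $2$. A random grid does this, and the vortex-ball construction of \cite{Jer,San} is not used.
\end{itemize}

Several of the devices below are borrowed. Our separation argument is a form of Lieb's maximum principle argument, which appears in \cite{RNS} and was adapted to this problem in \cite{CJ}. Splitting the energy around a reference field goes back to \cite{BR,Ser,SS}, and smearing point charges is Onsager's idea; see \cite{RS}. Truncating the modulus is customary in Jacobian estimates \cite{JSo,SSbook}, and grids chosen by averaging are used in \cite{ABO}. Inequality \eqref{planch} is a variant, for squares, of the Fefferman--de la Llave decomposition of the Coulomb kernel \cite{FL}. We rely on no earlier result about Ginzburg-Landau vortices. The only tools are standard linear elliptic theory \cite{GT}, Sobolev embeddings, smoothness of the Riemann map up to the boundary, and Plancherel's theorem.

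\subsection{Main result}
The following objects are those of \cite{CJ}. Put $d(x):=\dist(x,\partial\Omega)$. Let $G$ be the Dirichlet Green's function of $-\Delta+1$ in $\Omega$, and set
\[
S(x,y):=2\pi G(x,y)+\log|x-y|,\qquad\xi_0:=-\int_\Omega G(\cdot,y)\,dy .
\]
The renormalized energy of $a\in\Omega^N$, equal to $+\infty$ if two points coincide, is
\[
H(a):=\sum_i\big[2\pi h\,\xi_0(a_i)+\pi S(a_i,a_i)\big]+2\pi^2\sum_{i\ne j}G(a_i,a_j).
\]
Given $t_0>0$, define
\begin{gather*}
M:=\{a\in\Omega^N:\ d(a_i)\ge h^{-1/3}\text{ for all }i\},\qquad\Hmin:=\min_MH,\\
M^*:=\{a\in M:\ H(a)\le\Hmin+t_0\}.
\end{gather*}
Both $M$ and $M^*$ are compact. We call $A$, or $(u,A)$, \emph{Coulomb} if $\nabla\cdot A=0$ in $\Omega$ and $A\cdot\nu=0$ on $\partial\Omega$. The vorticity is $Ju:=\det\nabla u$. It is measured in the norm $\|\mu\|_{\dot W^{-1,1}}:=\sup\int\phi\,d\mu$, where $\phi$ ranges over Lipschitz functions that vanish on $\partial\Omega$ and satisfy $|\nabla\phi|\le1$. Finally, let
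\begin{gather}
\sigma:=\ep^{99/100}\max\{N^5h^{1/2},h^2\},\label{sigma}\\
\calA:=\Big\{(u,A)\text{ Coulomb}:\ \wn{Ju-\pi\sum_i\delta_{a_i}}\le\sigma\text{ for some }a\in M^*\Big\}.\notag
\end{gather}

\begin{theorem}\label{T}
For every $t_0>0$ there are $\ep_0,K_1>0$, depending only on $\Omega$ and $t_0$, such that the following holds under \eqref{range1} and \eqref{range2}. The minimum of $GL_\ep$ in $\calA$ is attained. Every minimizer $(u,A)$ lies in the interior of $\calA$, relative to the space of Coulomb pairs. It is therefore a local minimizer of $GL_\ep$ in $H^1\times H^1$, and it solves the Ginzburg-Landau equations.

Moreover, there is $p\in M^*$ with $H(p)\le\Hmin+C/|\log\ep|$ and
\begin{equation}\label{concl}
\wn{Ju-\pi\sum_i\delta_{p_i}}\le\min\Big\{\frac\sigma2,\ \ep^{1/2}\Big\}.
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{CJ}, in which $t_0$ is a particular small constant. That statement also mentions the bound $\sigma\le C\ep^{1/2}$. In general \eqref{sigma} gives only $\sigma\le\ep^{49/100}$, the exponent found in Section 2 of \cite{CJ}, but \eqref{concl} locates the vortices to within $\ep^{1/2}$ in all cases.

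Section \ref{S2} states five propositions and deduces the theorem from them. Section \ref{S3} deals with the renormalized energy, Section \ref{S4} with lower bounds and localization, and Section \ref{S5} with the competitor and the minimization in $\calA$.

\section{Proof of Theorem \ref{T}}\label{S2}

Constants $c,C>0$ depend only on $\Omega$ and $t_0$. We fix $K_1$ in Section \ref{S3} and then take $\ep_0$ small. The symbol $o(1)$ refers to $\ep\to0$ and is uniform in all other data. Let
\[
L:=|\log\ep|,\qquad\Lambda:=\sigma/\ep .
\]
Besides $h\ge K_1$ and the first bound in \eqref{range2}, which gives $N\le Ch$, we will use
\begin{equation}\label{used}
\Lambda\ge\ep^{-1/100}h^2,\qquad Nh^{1/2}\le\Lambda^{2/5},\qquad N^4h\,\sigma\le\ep^{1/100}.
\end{equation}
The first inequality is immediate, and the second follows from $Nh^{1/2}=(N^5h^{1/2})^{1/5}(h^2)^{1/5}$. For the third, $N^5h\le\ep^{-1/2}$ and $h\le\ep^{-1/4}$ give $\sigma\le\ep^{0.49}$ and $N^4h=(N^5h)^{4/5}h^{1/5}\le\ep^{-0.45}$.

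By \eqref{used}, $L/100\le\log\Lambda\le L$, so powers of $L$ are negligible compared with powers of $\Lambda$. We introduce two radii,
\begin{equation}\label{radii}
r:=L\sigma,\qquad R:=N^2L^4r,\qquad\text{and note that}\qquad N^2hR\le\ep^{1/100}L^5\le L^{-2}.
\end{equation}

\subsection{Ingredients in the proof}

\subsubsection{Near-minimizers of the renormalized energy}

\begin{prop}\label{P1}
There are $c_0\ge c_1>0$ such that every $a\in M^*$ satisfies
\begin{equation}\label{sep}
d(a_i)\ge c_0h^{-1/4},\qquad|a_i-a_j|\ge c_1h^{-1/2}\quad(i\ne j).
\end{equation}
If $|p_i-a_i|\le2R$ for all $i$, then $p\in M$ and $|H(p)-H(a)|\le C/L$.
\end{prop}

We set $\rho:=\frac14c_1h^{-1/2}$. The discs $B_{2\rho}(a_i)$ are then disjoint and contained in $\Omega$, and $R/\rho=o(1)$.

\subsubsection{Energy bounds}
We write $\nabla^\perp=(-\partial_2,\partial_1)$. Given $a\in M^*$, spread each vortex over a disc of radius $r$ and define $f,\Psi,X$ by
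\[
f:=\frac2{r^2}\sum_i\mathbf 1_{B_r(a_i)},\qquad-\Delta\Psi=f,\quad\Psi|_{\partial\Omega}=0,\qquad X:=-\nabla^\perp\Psi .
\]
Thus $X$ is Lipschitz and Coulomb, and $\curl X=f$. We measure $u$ by
\[
E_a(u;U):=\int_Ue_a,\qquad e_a:=\frac12|\nabla_Xu|^2+\frac{(1-|u|^2)^2}{4\ep^2}.
\]
The analogue of $X$ for one vortex in the plane is $Y:=(-x_2,x_1)/\max(|x|,r)^2$, which equals $\nabla\theta$ outside $B_r$. Let $E_*$ be defined like $E_a$, with $Y$ in place of $X$. The \emph{core energy} is
\begin{equation}\label{I}
I:=\inf\big\{E_*(v;\R^2):\ v\in H^1_{loc}(\R^2;\C),\ v=x/|x|\text{ for }|x|\ge R\big\}.
\end{equation}
All we need to know about its value comes from the choice $v=x/\max(|x|,\ep)$:
\begin{equation}\label{Ibound}
0\le I\le\pi\log(r/\ep)+C=(\pi+o(1))\log\Lambda .
\end{equation}
We also set $\kappa:=-\frac12h^2\int_\Omega\xi_0+\pi N(\log\frac1r+\frac34)$. Neither $I$ nor $\kappa$ depends on $a$.

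\begin{prop}\label{P2}
Let $a\in M^*$. Then $H(a)+\kappa\le Ch^2L$, and there is a Coulomb field $A_a$ with $\|A_a\|_\infty\le Ch$ for which the following holds. Suppose that $(u,A)$ is Coulomb, that
\begin{equation}\label{apriori}
\|A\|_\infty\le hL,\qquad\big\|1-|u|^2\big\|_2\le\ep hL,
\end{equation}
and that $\|Ju-\pi\sum\delta_{p_i}\|_{\dot W^{-1,1}}\le\sigma$ for some points with $|p_i-a_i|\le2R$. Then
\begin{align}
GL_\ep(u,A)&\ge H(a)+\kappa+E_a(u;\Omega)-C/L&&\text{if }p=a,\label{lower}\\
GL_\ep(u,A)&\le H(a)+\kappa+E_a(u;\Omega)+C/L&&\text{if }A=A_a.\label{upper}
\end{align}
\end{prop}

\begin{prop}\label{P3}
Suppose that $a\in M^*$, $\|Ju-\pi\sum\delta_{a_i}\|_{\dot W^{-1,1}}\le\sigma$ and $E_a(u;\Omega)\le NI+1$. Then
\[
E_a(u;B_R(a_i))\ge I-\frac C{NL}\qquad\text{for every }i.
\]
\end{prop}

\subsubsection{Localization}
Let $\Omega_a:=\Omega\setminus\bigcup_iB_R(a_i)$. The next result assumes nothing about $Ju$, so it applies both to minimizers and to our competitor.

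\begin{prop}\label{P4}
Suppose that $a\in M^*$, $E_a(u;\Omega_a)\le L^{-1/2}$, and $E_a(u;B_R(a_i))\le I+1$ for every $i$. Then there are points with $|p_i-a_i|\le2R$ such that
\[
\wn{Ju-\pi\sum_i\delta_{p_i}}\le\ep\Lambda^{0.96}\le\frac\sigma2 .
\]
\end{prop}

\subsubsection{Minimizers in $\calA$}

\begin{prop}\label{P5}
The minimum of $GL_\ep$ in $\calA$ is attained. Every minimizer satisfies \eqref{apriori} and
\begin{equation}\label{comp}
GL_\ep(u,A)\le\Hmin+\kappa+NI+C/L .
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{T}}
Let $(u,A)$ be a minimizer, and let $a\in M^*$ be as in the definition of $\calA$. Comparing \eqref{lower} with \eqref{comp} gives
\begin{equation}\label{key}
\big[H(a)-\Hmin\big]+E_a(u;\Omega_a)+\sum_i\big[E_a(u;B_R(a_i))-I\big]\le\frac CL .
\end{equation}
The first term is nonnegative, so $E_a(u;\Omega)\le NI+1$. By Proposition \ref{P3}, each term of the sum is at least $-C/(NL)$. It follows that each of the $N+2$ terms in \eqref{key} is at most $C/L$.

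Proposition \ref{P4} now applies and provides $p$. Since $\Lambda\le\ep^{-0.51}$, we have $\ep\Lambda^{0.96}\le\ep^{1/2}$, so \eqref{concl} holds. By Proposition \ref{P1}, $p\in M$ and $H(p)\le\Hmin+C/L$. In particular $p\in M^*$.

The map $u\mapsto Ju$ is continuous from $H^1$ to $L^1$, hence to $\dot W^{-1,1}$. By \eqref{concl}, every Coulomb pair near $(u,A)$ belongs to $\calA$, with the same $p$. Thus $(u,A)$ is an interior point.

Finally, an arbitrary pair $(u',A')$ has the same energy as the Coulomb pair $(u'e^{-i\varphi},A'-\nabla\varphi)$, where $\Delta\varphi=\nabla\cdot A'$, $\partial_\nu\varphi=A'\cdot\nu$ and $\int\varphi=0$. Since $\varphi\in H^2$ depends continuously on $A'$, this gauge change is continuous in $H^1\times H^1$, and it fixes $(u,A)$. So $(u,A)$ is a local minimizer among all pairs, and hence a critical point. \qed

\begin{remark}
The argument works for any $\sigma$ that satisfies \eqref{used}, with $\ep\Lambda^{0.96}$ on the right of \eqref{concl}. Take $\sigma=\ep^{99/100}\max\{h^2,(Nh^{1/2})^{5/2}\}$, so that $N^4h\sigma\le C\ep^{99/100}h^{35/4}$. We then obtain local minimizers for all $1\le N\le\frac h{2\pi}(|\Omega|-h^{-1/4})$ whenever $K_1\le h\le\ep^{-1/9}$. In \cite{CJ} this full range of $N$ is reached for $h\le c\,\ep^{-1/12}$.
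\end{remark}

\section{Near-minimizers of $H$ in $M$}\label{S3}

\subsection{Green's functions}
Let $\Gamma$ be the Dirichlet Green's function of $-\Delta$ in $\Omega$. We will use the classical bounds
\begin{gather}
\|G(\cdot,y)\|_4\le C,\qquad|\nabla_x\Gamma(x,y)|+|\nabla_xG(x,y)|\le\frac C{|x-y|},\label{G1}\\
|S(x,y)|\le C+|\log d(y)|,\qquad|\nabla_xS(x,y)|\le\frac C{d(y)}.\label{G2}
\end{gather}
Here is a brief justification. The gradient bound for $\Gamma$ is explicit in a disc and is transferred to $\Omega$ by the Riemann map. Since $0\le G\le\Gamma\le C+|\log|x-y||$ and $\Delta_x(G-\Gamma)=G$, the function $(G-\Gamma)(\cdot,y)$ is bounded in $W^{2,4}\subset C^1(\overline\Omega)$, uniformly in $y$. This gives \eqref{G1}. For \eqref{G2}, apply the maximum principle to the harmonic function $2\pi\Gamma(\cdot,y)+\log|\cdot-y|$ and to its gradient.

The functions $G$ and $S$ are symmetric. Hence $s(x):=S(x,x)$ satisfies $|s|\le C+|\log d|$ and $|\nabla s|\le C/d$.

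The function $\zeta:=-\xi_0$ satisfies $0\le\zeta\le\min(1,Cd)$ and $\Delta\zeta=\zeta-1\le0$. By Hopf's lemma there is $c_*>0$ such that $|\nabla\zeta|\ge c_*$ wherever $\zeta\le c_*$.

\subsection{Proof of Proposition \ref{P1}}
Let $a\in M^*$. By symmetry it suffices to consider $a_1$. Define
\[
V:=h\xi_0+2\pi\sum_{j\ge2}G(\cdot,a_j),\qquad\text{so that}\qquad(-\Delta+1)V=-h+2\pi\sum_{j\ge2}\delta_{a_j}.
\]
Note that $V\ge-h$ in $\Omega$ and $V=0$ on $\partial\Omega$. Up to a constant, $H(x,a_2,\dots,a_N)$ equals $2\pi V(x)+\pi s(x)$. Therefore
\begin{equation}\label{move}
V(a_1)\le V(x)+\frac{s(x)-s(a_1)}2+\frac{t_0}{2\pi}\qquad\text{whenever }d(x)\ge h^{-1/3}.
\end{equation}

\emph{Step 1: a barrier.} Let $m\in(0,h]$ be such that $V\ge-m$. We claim that
\begin{equation}\label{barrier}
V\ge-C\sqrt{hm}\;d\qquad\text{in }\Omega .
\end{equation}
Put $\delta:=c_*\sqrt{m/h}\le c_*$. On $D:=\{\zeta<\delta\}$, the function $\beta:=m[(1-\zeta/\delta)^2-1]$ is nonpositive, and
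\[
\Delta\beta=\frac{2m}{\delta^2}|\nabla\zeta|^2-\frac{2m}\delta\Big(1-\frac\zeta\delta\Big)\Delta\zeta\ge2h .
\]
Thus $(-\Delta+1)(V-\beta)\ge0$ in $D$. Also $V\ge\beta$ on $\partial D$, because $\beta=0$ on $\partial\Omega$ and $\beta=-m$ where $\zeta=\delta$. By the maximum principle, $V\ge\beta\ge-2m\zeta/\delta$ in $D$. Outside $D$ we have $V\ge-m\ge-m\zeta/\delta$. This proves \eqref{barrier}.

\emph{Step 2: distance to the boundary.} By \eqref{barrier}, $\partial_\nu V\le C\sqrt{hm}$ on $\partial\Omega$. The divergence theorem and \eqref{range2} give
\[
C\sqrt{hm}\ge\int_{\partial\Omega}\partial_\nu V=\int_\Omega V+h|\Omega|-2\pi(N-1)\ge h^{3/4}-m|\Omega| .
\]
Since $m\le\sqrt{hm}$, we conclude that $m\ge ch^{1/2}$. In particular $\min V<0$, and we now take $m:=-\min V$. Using \eqref{barrier} again,
\[
V(x)\le-m/2\qquad\Longrightarrow\qquad d(x)\ge c\sqrt{m/h}\ge c_0h^{-1/4}.
\]
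If $K_1$ is large, a minimum point of $V$ is therefore allowed in \eqref{move}, and
\[
V(a_1)\le-m+C\log h\le-m/2 .
\]
Hence $d(a_1)\ge c_0h^{-1/4}$.

\emph{Step 3: separation.} Suppose that $|a_1-a_2|<h^{-1/2}$, and let $D$ now be the disc with center $a_2$ and radius $h^{-1/2}$. For large $K_1$ we have $d\ge\frac12c_0h^{-1/4}\ge h^{-1/3}$ on $\overline D$, so $s$ oscillates there by at most $Ch^{-1/4}$. By \eqref{move}, $V\ge V(a_1)-C$ on $\partial D$. This lower bound is negative, by Step 2.

Let $q(x):=\log(h^{-1/2}/|x-a_2|)$, and solve $-\Delta z=q+h$ in $D$ with $z=0$ on $\partial D$. Then $0\le z\le z(a_2)=(1+h)/(4h)\le1$, and
\[
(-\Delta+1)(V-q+z)=z+2\pi\sum_{j\ge3}\delta_{a_j}\ge0\qquad\text{in }D .
\]
The maximum principle gives $V-q+z\ge V(a_1)-C$ in $D$. Evaluating at $a_1$, we find $q(a_1)\le C$. This completes the proof of \eqref{sep}.

\emph{Step 4: small displacements.} Let $B_i:=\overline{B_{2R}(a_i)}$. By \eqref{sep} and \eqref{radii}, $d\ge h^{-1/3}$ on every $B_i$. By \eqref{sep}, \eqref{G1} and \eqref{G2},
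\begin{equation}\label{osc}
\operatorname*{osc}_{B_i}h\xi_0+\operatorname*{osc}_{B_i\times B_i}S+\operatorname*{osc}_{B_i\times B_j}G\le ChR\qquad(i\ne j).
\end{equation}
Summing gives $|H(p)-H(a)|\le CN^2hR\le C/L$. \qed

\section{Lower bounds and localization}\label{S4}

In this section $a\in M^*$ is fixed. We write $j(u):=\Imag(\bar u\nabla u)$, so that $\curl j(u)=2Ju$. Recall that $\int\phi\curl Z=-\int\nabla^\perp\phi\cdot Z$ when $\phi$ vanishes on $\partial\Omega$. A Coulomb field has the form $A=-\nabla^\perp B$ with $B=0$ on $\partial\Omega$, and $-\Delta B=\curl A$. So the $L^q$ estimates for the Dirichlet problem give
\begin{equation}\label{CZ}
\|A\|_{W^{1,q}}\le C_q\|\curl A\|_q,\qquad1<q<\infty .
\end{equation}
By \eqref{G1}, $|X(x)|\le C\sum_i\max(|x-a_i|,r)^{-1}$. Since $N/\rho\le1/r$, it follows that
\begin{equation}\label{X}
\|X\|_\infty\le C/r,\qquad\|X\|_2^2\le CN^2L .
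\end{equation}

\subsection{A reduction: proof of Proposition \ref{P2}}
Expand the square of $\nabla_Au=\nabla_Xu+i(X-A)u$. This gives the identity
\begin{equation}\label{split}
\begin{split}
GL_\ep(u,A)=E_a(u;\Omega)+\calL(A)&+\int_\Omega(X-A)\cdot(j(u)-X)\\
&+\frac12\int_\Omega(|u|^2-1)(|A|^2-|X|^2),
\end{split}
\end{equation}
where $\calL(A):=\frac12\int_\Omega|A-X|^2+(\curl A-h)^2$. By \eqref{apriori}, \eqref{X} and $hL\le1/r$, the last integral is at most
\[
C\,\ep hL\cdot r^{-1}\cdot hL=CLh^2/\Lambda\le1/L
\]
in absolute value.

\emph{Step 1: the minimum of $\calL$.} Let $\psi(x)$ be the mean of $-\log|x-y|$ over $y\in B_r$, so that
\[
\psi(x)=-\log\max(|x|,r)+\tfrac12(1-|x|^2/r^2)_+,\qquad Y=-\nabla^\perp\psi .
\]
The mean of $\psi$ over $B_r$ is $\bar\psi=\log\frac1r+\frac14$, and $\max\psi=\psi(0)=\bar\psi+\frac14$.

Let $b:=h\xi_0+\int G(\cdot,y)f(y)\,dy$, which solves $(-\Delta+1)b=f-h$ and vanishes on $\partial\Omega$. The field $A_a:=X+\nabla^\perp b$ is Coulomb, and $\curl A_a=h+b$. By \eqref{CZ} and \eqref{G1}, $\|A_a\|_\infty\le C\|h+b\|_4\le Ch$. The first variation of $\calL$ at $A_a$ is $\int\nabla^\perp b\cdot\alpha+b\curl\alpha=0$, so $A_a$ minimizes the convex functional $\calL$. Moreover,
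\begin{align*}
\calL(A_a)=\frac12\int b\,(f-h)&=-\frac{h^2}2\int\xi_0+h\int\xi_0f+\frac12\iint G(x,y)f(x)f(y)\\
&=-\frac{h^2}2\int\xi_0+H(a)+\pi N\bar\psi+O(N^2hR).
\end{align*}
In the last step we wrote $2\pi G=S-\log|x-y|$ on each $B_r(a_i)\times B_r(a_i)$ and used \eqref{osc}. Thus
\begin{equation}\label{Lmin}
\min\calL=\calL(A_a)=H(a)+\kappa-\frac{\pi N}2+O(1/L).
\end{equation}
Since $\calL(A_a)\le\calL(0)\le Ch^2L$, this also shows that $H(a)+\kappa\le Ch^2L$.

\emph{Step 2: the cross term.} Write $X-A=-\nabla^\perp\Phi$ with $\Phi=\Psi-B$. Then $\Phi=0$ on $\partial\Omega$ and $|\nabla\Phi|\le C/r$. Hence
\[
\int(X-A)\cdot(j(u)-X)=\int\Phi\,(2Ju-f)=2\pi\sum_i\Phi(p_i)-\int\Phi f+O(\sigma/r),
\]
and $\sigma/r=1/L$. The function $\Psi-\psi(\cdot-a_i)$ is harmonic in $B_{2\rho}(a_i)$. Its gradient is at most $CN/\rho$ on $\partial B_\rho(a_i)$, and hence inside. Therefore $\Phi-\psi(\cdot-a_i)$ oscillates by at most $CNhLR$ on $B_{2R}(a_i)$. By \eqref{radii}, the cross term equals
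\[
2\pi\sum_i\big[\psi(p_i-a_i)-\bar\psi\big]+O(1/L).
\]
The main term here is at most $\pi N/2$, with equality if $p=a$. Inserting this and \eqref{Lmin} in \eqref{split} proves \eqref{lower} and \eqref{upper}. \qed

\subsection{A quantized vorticity}
Let $\tau:=0.99$. Given $u\in H^1(\Omega;\C)$, define
\[
\hat u:=\frac u{\max(|u|,\tau)},\qquad\hat\jmath:=\Imag(\overline{\hat u}\,\nabla_X\hat u),\qquad\mu:=\curl(\hat\jmath+X).
\]
We will restrict these objects to circles and to grid lines. We always discard the null set of radii or translations for which the restriction of $u$ is not in $H^1$ or Stokes' formula fails.

\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] $\frac12|\hat\jmath|^2\le\tau^{-2}e_a$ and $|\mu|\le Ce_a+f$.
\item[(b)] If $E_a(u;\Omega)\le N(I+2)$, then $\|2Ju-\mu\|_{\dot W^{-1,1}}\le C\ep\Lambda^{4/5}L$.
\item[(c)] Let $D\subset\Omega$ be a closed disc or square of perimeter at least $\ep$. Then $\max_{\partial D}(1-|u|)^2\le C\ep\int_{\partial D}e_a$. If $|u|\ge\tau$ on $\partial D$, then $\int_D\mu=2\pi\deg(u,\partial D)$.
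\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $u\mapsto\hat u$ of $\C$ is $\tau^{-1}$-Lipschitz and commutes with rotations. So $|\nabla_X\hat u|\le\tau^{-1}|\nabla_Xu|$, and also $|\hat u|\le1$. Both bounds follow, because with $D_k:=\partial_k-iX_k$ we have
\[
\mu=2\Imag(\overline{D_1\hat u}\,D_2\hat u)+(1-|\hat u|^2)f .
\]

(b) We have
\[
j(u)-\hat\jmath-X=\big(1-\max(|u|,\tau)^{-2}\big)\Imag(\bar u\nabla_Xu)+(|u|^2-1)X .
\]
This is bounded pointwise by $C\big|1-|u|^2\big|(|\nabla_Xu|+|X|)\le C\ep(e_a+|X|^2)$. Its $L^1$ norm is thus at most $C\ep N^2L$, by \eqref{Ibound} and \eqref{X}. Take the curl, and use $N\le\Lambda^{2/5}$.

(c) The function $w:=1-|u|$ satisfies $|w|\le|1-|u|^2|$ and $|\nabla w|\le|\nabla_Xu|$. Hence
\[
\max_{\partial D}w^2\le\int_{\partial D}\big(\ep^{-1}w^2+2|w||\nabla w|\big)\le C\ep\int_{\partial D}e_a .
\]
If $|u|\ge\tau$ on $\partial D$, the tangential component of $\hat\jmath+X$ is the derivative of the phase of $u$. The last claim then follows from Stokes' formula.
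\end{proof}

\subsection{The cores: proof of Proposition \ref{P3}}
Translate so that $a_i=0$. In $B_R$ the field $X-Y$ is curl-free, say $X-Y=\nabla\varphi$. With $v:=ue^{-i\varphi}$ we have
\[
F(t):=E_a(u;B_t)=E_*(v;B_t),\qquad0<t\le R .
\]
We may assume that $F(R)<I$. Call a radius $t\in(r,R/3)$ \emph{good} if
\[
F'(t)\le\frac1{\ep L}\qquad\text{and}\qquad\Big|\int_{B_t}\mu-2\pi\Big|<2\pi .
\]

\emph{Step 1: most radii are good.} The first condition fails on a set of measure at most $\ep LI\le\sigma$. By Lemma \ref{L1}(b), $\|\mu-2\pi\sum\delta_{a_k}\|_{\dot W^{-1,1}}\le3\sigma$. Test this with the radial function supported in $\overline B_R$ whose derivative at radius $t$ is $-\operatorname{sign}(\int_{B_t}\mu-2\pi)$. We obtain
\[
\int_0^R\Big|\int_{B_t}\mu-2\pi\Big|\,dt\le3\sigma .
\]
So the radii in $(r,R/3)$ that are not good have measure at most $2\sigma\le r$.

\emph{Step 2: extension from a good circle.} We claim that
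\begin{equation}\label{ode}
I\le F(t)+2tF'(t)\qquad\text{for almost every good }t .
\end{equation}
By Lemma \ref{L1}(c), $|v|=1+o(1)$ uniformly on $\partial B_t$, and $v$ has degree one there. So $v=e^{i\theta+g(\theta)}$ on $\partial B_t$, where $g=g_1+ig_2$ is periodic and $\|g_1\|_\infty=o(1)$. After multiplying $v$ by a unimodular constant, we may assume that $g_2$ has mean zero. Since $Y=\nabla\theta$ outside $B_r$,
\[
tF'(t)\ge(1-o(1))\,T,\qquad T:=\int_0^{2\pi}\frac12|g'|^2+\frac{t^2}{\ep^2}g_1^2\ d\theta .
\]
Let $\tilde v:=v$ in $B_t$, and let $\tilde v:=e^{i\theta+(1-y)_+g(\theta)}$ where $|x|=te^y$, $y\ge0$. This map is admissible in \eqref{I}, because $3t<R$. Its energy outside $B_t$ is at most
\[
(1+o(1))\int_0^{2\pi}\!\!\int_0^1\frac12(1-y)^2|g'|^2+\frac12|g|^2+\frac{t^2}{\ep^2}(1-y)^2e^{2y}g_1^2\ dy\,d\theta .
\]
Now $(1-y)e^y\le1$ and $\ep/t=o(1)$, while $\int g_2^2\le\int|g'|^2$ by Wirtinger's inequality. So this quantity is at most $(\frac43+o(1))T\le2tF'(t)$, which proves \eqref{ode}.

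\emph{Step 3: integration.} The function $\log(I-F)$ is absolutely continuous and nonincreasing on $[r,R]$. By \eqref{ode}, its derivative is at most $-1/(2t)$ at good radii. By Step 1, the integral of $1/t$ over the good radii is at least $\log(R/3r)-1$. Therefore
\[
I-F(R)\le CI\Big(\frac rR\Big)^{1/2}=\frac{CI}{NL^2}\le\frac C{NL}.
\]
This proves the proposition. \qed

\subsection{Localization: proof of Proposition \ref{P4}}
Set $\ell:=\ep\Lambda^{0.55}$.

\begin{lemma}\label{L2}
Let $U\subset\Omega$ be open, with $\int_Uf\le2\pi$ and $E:=E_a(u;U)\le4L$. Then there is a finite sum $\omega=\sum_kn_k\delta_{x_k}$, with $n_k\in\mathbb Z$ and $x_k\in U$, such that
\[
\sum_kn_k^2\le\frac{1.9\,E}{\pi\log\Lambda}+o(1),\qquad\Big|\int_U\phi\,\mu-2\pi\int\phi\,d\omega\Big|\le C\ell L\,\|\nabla\phi\|_\infty
\]
for every Lipschitz function $\phi$ on $\R^2$ that vanishes outside $U$.
\end{lemma}

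\begin{proof}
\emph{Step 1: an average over grids.} Let $Z:=\mathbf 1_U\hat\jmath\in L^2(\R^2)$, and let $\gamma(Q)$ be the circulation of $Z$ around a square $Q$. Write $\mathbb E_t$ for the average over all rotations and translations of the square grid of side $t$. We claim that
\begin{equation}\label{planch}
\int_0^\infty\mathbb E_t\Big[\sum_Q\gamma(Q)^2\Big]\frac{dt}t\le2\pi\|Z\|_2^2 .
\end{equation}
Let $Q_0$ be the unit square centered at $0$, and let $P:=\mathcal F\mathbf 1_{Q_0}$, where $\mathcal Fw(k):=\int w(x)e^{-ik\cdot x}dx$. For a fixed rotation $O$, the average of $\sum_Q\gamma(Q)^2$ over translations is $t^{-2}\int\gamma(x+tOQ_0)^2\,dx$. The function $x\mapsto\gamma(x+tOQ_0)$ is the convolution of $\curl Z$ with $\mathbf 1_{tOQ_0}$. By Plancherel's theorem, this average is at most
\[
(2\pi)^{-2}\int|\mathcal FZ(k)|^2\ t^2|k|^2\,|P(tO^{-1}k)|^2\,dk .
\]
Average over $O$ and integrate against $dt/t$. In polar coordinates, the factor $t^2|k|^2|P(tO^{-1}k)|^2$ then becomes $\frac1{2\pi}\|P\|_2^2=2\pi$, for every $k\ne0$. This proves \eqref{planch}.

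\emph{Step 2: choice of a grid.} Pick the side $t\in[\ep L^2,\ell]$ at random, with law proportional to $dt/t$. Pick the rotation and translation uniformly. By \eqref{planch} and Lemma \ref{L1}(a), the expectation of $\sum_Q(\gamma(Q)/2\pi)^2$ is at most
\[
\frac E{\pi\tau^2\,(0.55\log\Lambda-2\log L)}\le\frac{1.86\,E}{\pi\log\Lambda}.
\]
The expected integral of $\mathbf 1_Ue_a$ over the grid lines is at most $2E/(\ep L^2)\le8/(\ep L)$. Since $1.86/1.9+1/100<1$, Markov's inequality provides a grid with
\[
\sum_Q\Big(\frac{\gamma(Q)}{2\pi}\Big)^2\le\frac{1.9\,E}{\pi\log\Lambda},\qquad\int_{\text{grid lines}}\mathbf 1_Ue_a\le\frac{800}{\ep L}.
\]
By Lemma \ref{L1}(c), $|u|\ge\tau$ on the boundary of every closed square $Q\subset U$ of this grid. For such squares,
\[
n_Q:=\frac1{2\pi}\int_Q\mu=\frac1{2\pi}\Big(\gamma(Q)+\int_Qf\Big)\quad\text{is an integer.}
\]
Let $\omega:=\sum_{Q\subset U}n_Q\delta_{x_Q}$, where $x_Q$ is the center of $Q$. We have $\sum_{Q\subset U}(\int_Qf)^2\le4\pi\ell^2/r^2=o(1)$, and $E/\log\Lambda\le C$. So the first conclusion follows from the triangle inequality for square-summable sequences.

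For the second, note that $|\phi-\phi(x_Q)|\le2\ell\|\nabla\phi\|_\infty$ on each square $Q\subset U$, and $|\phi|\le2\ell\|\nabla\phi\|_\infty$ on every other square. It remains to use $\int_U|\mu|\le CL$, which follows from Lemma \ref{L1}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Apply Lemma \ref{L2} to the sets
\[
U_0:=\Omega\setminus\bigcup_i\overline{B_{\rho/2}(a_i)},\qquad U_i:=B_\rho(a_i)\quad(1\le i\le N),
\]
and call the resulting measures $\omega_0,\dots,\omega_N$. In $U_0$ the energy is $o(1)$, so $\omega_0=0$. In $U_i$ it is at most $I+2\le(\pi+o(1))\log\Lambda$, so $\sum n_k^2<2$. Thus $\omega_i$ is either $0$ or $\pm\delta_{p_i}$ for a single point $p_i$.

Let $\chi$ equal $1$ on $B_R(a_i)$ and $0$ outside $B_{2R}(a_i)$, with $|\nabla\chi|\le C/R$. Since $\mu-f=\curl\hat\jmath$,
\[
\Big|\int\chi\mu-2\pi\Big|=\Big|\int\nabla^\perp\chi\cdot\hat\jmath\,\Big|\le CE_a(u;\Omega_a)^{1/2}=o(1).
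\]
As $\ell L/R=o(1)$, Lemma \ref{L2} gives $\int\chi\,d\omega_i=1+o(1)$. Hence $\omega_i=\delta_{p_i}$ and $|p_i-a_i|\le2R$.

For $i\ge1$, let $\eta_i$ equal $1$ on $B_{\rho/2}(a_i)$ and $0$ outside $U_i$, with $0\le\eta_i\le1$ and $|\nabla\eta_i|\le C/\rho$. Put $\eta_0:=1-\sum_{i\ge1}\eta_i$. Suppose that $\phi$ vanishes outside $\Omega$ and $|\nabla\phi|\le1$. Then $\eta_i\phi$ vanishes outside $U_i$, and $|\nabla(\eta_i\phi)|\le C/\rho$, for $0\le i\le N$. Summing the estimates of Lemma \ref{L2} and using \eqref{used}, we get
\[
\Big|\int\phi\,\mu-2\pi\sum_i\phi(p_i)\Big|\le CNh^{1/2}\ell L\le C\ep\Lambda^{0.95}L .
\]
Together with Lemma \ref{L1}(b), this proves the proposition.
\end{proof}

\section{Energy-minimizers in $\calA$}\label{S5}

\begin{proof}[Proof of Proposition \ref{P5}]
\emph{Step 1: a competitor.} Choose $a\in M$ with $H(a)=\Hmin$, and choose $v$ admissible in \eqref{I} with $E_*(v;\R^2)\le I+1/(NL)$. The field $X-\sum_iY(\cdot-a_i)$ is curl-free in the simply connected domain $\Omega$, so it is a gradient $\nabla\varphi$. Define
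\[
u^*(x):=e^{i\varphi(x)}\prod_{k=1}^Nv(x-a_k).
\]
Outside $B_R$ we have $|v|=1$ and $\nabla_Yv=0$. By the product rule,
\[
E_a(u^*;B_R(a_k))=E_*(v;\R^2)\quad\text{for all }k,\qquad E_a(u^*;\Omega_a)=0 .
\]
Proposition \ref{P4} gives points with $|p_k-a_k|\le2R$ and $\|Ju^*-\pi\sum\delta_{p_k}\|_{\dot W^{-1,1}}\le\sigma/2$. By Proposition \ref{P1}, $p\in M^*$. Hence $(u^*,A_a)\in\calA$.

This pair satisfies \eqref{apriori}, because $\|A_a\|_\infty\le Ch$ and $E_a(u^*;\Omega)\le CNL$. So Proposition \ref{P2} yields
\begin{equation}\label{inf}
\inf_{\calA}GL_\ep\le\Hmin+\kappa+NI+C/L\le Ch^2L .
\end{equation}

\emph{Step 2: existence.} Take a minimizing sequence $(u_n,A_n)$, with associated points $a^n\in M^*$. By \eqref{CZ}, $A_n$ is bounded in $H^1$. The potential term bounds $u_n$ in $L^4$, so $\nabla u_n=\nabla_{A_n}u_n+iA_nu_n$ is bounded in $L^2$. Along a subsequence, $(u_n,A_n)\to(u,A)$ weakly in $H^1$ and strongly in $L^4$, and $a^n\to a\in M^*$. The energy is lower semicontinuous under this convergence. Also $j(u_n)\to j(u)$ weakly in $L^1$, so $\int\phi\,Ju_n\to\int\phi\,Ju$ for every Lipschitz $\phi$ vanishing on $\partial\Omega$. Thus $(u,A)$ belongs to $\calA$ and is a minimizer.

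\emph{Step 3: bounds for minimizers.} Let $(u,A)$ be any minimizer. Then \eqref{inf} gives \eqref{comp}, as well as
\[
\big\|1-|u|^2\big\|_2\le C\ep hL^{1/2},\qquad\|u\|_4\le C,\qquad\|\nabla_Au\|_2\le ChL^{1/2}.
\]
The only constraint on $A$ in $\calA$ is the gauge condition. So we may vary $A$ in the direction of any Coulomb field $\alpha$, which gives
\[
\int(\curl A-h)\curl\alpha=\int\alpha\cdot\Imag(\bar u\nabla_Au)\le ChL^{1/2}\|\alpha\|_4\le ChL^{1/2}\|\curl\alpha\|_{4/3}.
\]
The last step uses \eqref{CZ} and $W^{1,4/3}\subset L^4$. Since $\curl\alpha$ is an arbitrary element of $L^2$, duality yields $\|\curl A\|_4\le ChL^{1/2}$. Then $\|A\|_\infty\le ChL^{1/2}$, by \eqref{CZ} and $W^{1,4}\subset L^\infty$. Hence \eqref{apriori} holds for small $\ep$.
\end{proof}

\end{document}
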